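\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\hook}{\lrcorner\,}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\Symp}{{\mathrm{Sp}}}
\newcommand{\Spin}{{\mathrm{Spin}}}
\newcommand{\Hol}{{\mathrm{Hol}}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spa}[1]{\mathrm{span}(#1)}
\numberwithin{equation}{section}

\begin{document}

\title{Killing fields and the holonomy of the left-invariant Hitchin flow}
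\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Freibert, the metrics produced by the Hitchin flow on almost Abelian Lie algebras and on Lie algebras with one-dimensional commutator have holonomy contained in $\SU(4)$ and different from $\Symp(2)$, and on the Heisenberg algebra $\mfh_7$ the holonomy is all of $\SU(4)$.

We give a short proof, which reads off the holonomy from the first derivatives of Killing fields and computes no curvature. It shows more: the holonomy is always a standard subgroup $\SU(m)\subseteq\SU(4)$, and $m$ is found from the initial value by linear algebra.
\end{abstract}

\maketitle

\section{Introduction}
The special holonomy groups of irreducible Ricci-flat metrics in dimension eight form a chain $\Symp(2)\subseteq\SU(4)\subseteq\Spin(7)$. The Hitchin flow \cite{Hi}, \cite{CLSS} turns a cocalibrated $\G_2$-structure on a seven-dimensional Lie group into a cohomogeneity one metric with holonomy in the largest of these groups, and the hypo flow \cite{C1}, \cite{CF} plays the same role for $\SU(4)$. Neither construction tells us which subgroup actually occurs. In lower dimensions, this question has been studied for nilpotent groups in \cite{C2} and for certain solvable groups in \cite{AFFU}.

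Freibert \cite[Theorem 5.2]{Fr2} proved the following. If a seven-dimensional Lie algebra $\mfg$ is almost Abelian or has one-dimensional commutator, then every cocalibrated $\G_2$-structure on $\mfg$ is induced by a hypo $\SU(3)$-structure, and the metric $g$ given by the Hitchin flow satisfies $\Hol(g)\subseteq\SU(4)$ and $\Hol(g)\neq\Symp(2)$. If $\mfg$ is the Heisenberg algebra $\mfh_7$, then $\Hol(g)=\SU(4)$. His proof, the only one known to us, solves the hypo flow and shows that it preserves certain intrinsic torsion classes. To rule out $\Symp(2)$, it classifies the hypo Lie algebras in one of these classes and analyses a third flow, for $\Symp(1)$-structures. For $\mfh_7$, it also uses a curvature computation and the list of possible holonomy groups.

In this paper, we prove the whole theorem without these tools. Instead of excluding groups, we show directly that $\Hol(g)=\SU(m)$ for some $m\leq 4$, by one argument for both classes of Lie algebras. The point is that $\mfg$ is solvable. By classical results of Kostant \cite{Ko}, the covariant derivatives of the Killing fields coming from $\mfg$ therefore generate a Lie algebra which is solvable modulo the holonomy algebra. On the other hand, these derivatives turn out to be off-diagonal skew-Hermitian matrices which generate a special unitary algebra. So this algebra lies in the holonomy algebra. The directions which are missed in this way at all times belong to parallel vector fields.

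Section \ref{sec:flow} fixes the notation and gives a criterion for the Hitchin flow to produce a Calabi-Yau structure. In Section \ref{sec:classes}, we verify this criterion for our two classes. Here we owe the choice of the $\SU(3)$-structure and the computations at the initial time to \cite{Fr1} and \cite[Section 5.1]{Fr2}. The resulting descriptions of the flow also follow from \cite[Corollary 4.3]{Fr2}, and the second one is an instance of Calabi's ansatz \cite{Ca}. We derive both directly from Hitchin's equation. Section \ref{sec:hol} contains the new argument and the main result, Theorem \ref{th:main}. As a supplement, Subsection \ref{subsec:m} determines $m$ for all almost Abelian initial values, whereas \cite[Theorem 5.6]{Fr2} decides whether $m=4$ for diagonal flows. The results of \cite{Fr2} about the hypo flow on other Lie algebras are neither used nor reproved.

\section{The Hitchin flow and Calabi-Yau structures}\label{sec:flow}
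Throughout, $\mfg$ is a seven-dimensional real Lie algebra and $G$ is the associated simply-connected Lie group. Tensors on $\mfg$ are regarded as left-invariant tensor fields on $G$. Our signs are those of \cite{Fr2}.

\begin{definition}
An \emph{$\SU(3)$-structure} on $\mfg$ is a triple of forms $(\alpha,\omega,\psi)$ which in some \emph{adapted} basis $(e_1,\ldots,e_7)$ reads
\[
\alpha=e^7,\quad \omega=e^{12}+e^{34}+e^{56},\quad \psi=\rho+i\hat\rho=(e^1-ie^2)\wedge(e^3-ie^4)\wedge(e^5-ie^6).
\]
It is \emph{hypo} if $d\omega=0$ and $d(\alpha\wedge\psi)=0$. It \emph{induces} the $\G_2$-structure $\varphi$ with
\begin{equation}\label{eq:induced}
\varphi=\omega\wedge\alpha-\hat\rho,\qquad \star\varphi=\tfrac12\omega^2+\alpha\wedge\rho,
\end{equation}
whose metric makes adapted bases orthonormal. A $\G_2$-structure $\varphi$ is \emph{cocalibrated} if $d\star\varphi=0$.
\end{definition}
Since $\G_2$ is transitive on $S^6$, for any $\G_2$-structure $\varphi$ and any unit vector $X$ there is exactly one $\SU(3)$-structure with $\alpha=X^\flat$ which induces $\varphi$. It has $\omega=X\hook\varphi$ and $\rho=X\hook\star\varphi$, and we call it the $\SU(3)$-structure \emph{of $(\varphi,X)$}. We will use $\omega\wedge\psi=0$ and the following standard linear algebra on the Hermitian vector space $X^\perp\cong\bC^3$:
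\begin{itemize}
\item[(L1)] Wedging with $\omega$ is injective on two-forms, and wedging with $\omega^2$ is injective on one-forms.
\item[(L2)] Wedging with $\rho$ is injective on one-forms, and its kernel on two-forms consists of the forms of type $(1,1)$.
\end{itemize}

\begin{proposition}[Hitchin \cite{Hi}, cf.\ \cite{CLSS}]\label{pro:Hitchin}
Let $\varphi$ be a cocalibrated $\G_2$-structure on $\mfg$. The ordinary differential equation
\begin{equation}\label{eq:Hitchin}
(\star_t\varphi_t)'=-d\varphi_t,\qquad \varphi_0=\varphi,
\end{equation}
where $\star_t$ is the Hodge operator of $\varphi_t$, has a unique maximal solution $(\varphi_t)_{t\in I}$, and all $\varphi_t$ are cocalibrated. On $M:=G\times I$, the form $\Phi:=\varphi_t\wedge dt+\star_t\varphi_t$ is a closed $\Spin(7)$-structure with metric $g=g_t+dt^2$, where $g_t$ is the metric of $\varphi_t$.
\end{proposition}
We keep this notation for the rest of the paper. The type argument in the next proof is well known, cf.\ \cite{MC}.

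\begin{lemma}\label{le:CY}
Let $(\alpha_t,\omega_t,\psi_t)_{t\in I}$ be a smooth family of $\SU(3)$-structures on $\mfg$ which induces $(\varphi_t)_{t\in I}$ and satisfies
\begin{equation}\label{eq:criterion}
d\omega_t=0,\qquad \omega_t'=-d\alpha_t.
\end{equation}
Then $(\alpha_0,\omega_0,\psi_0)$ is hypo, and
\[
\Omega:=\omega_t+\alpha_t\wedge dt,\qquad \Psi:=\psi_t\wedge(\alpha_t-i\,dt)
\]
define a $G$-invariant parallel $\SU(4)$-structure on $(M,g)$.
\end{lemma}
\begin{proof}
In an adapted basis, one sees that $(\Omega,\Psi)$ is an $\SU(4)$-structure with metric $g$, and \eqref{eq:induced} gives $\Phi=\frac12\Omega^2-\re\,\Psi$. By \eqref{eq:criterion}, $\Omega$ is closed, and hence $d\Psi+d\overline\Psi=0$. But $d\Psi$ has type $(4,1)+(3,2)$ and $d\overline\Psi$ has type $(1,4)+(2,3)$, so $d\Psi=0$. Thus the almost complex structure is integrable, $g$ is K\"ahler, and $\Psi$ is parallel, being a holomorphic volume form of constant length. Restricting $d\Psi=0$ to $G\times\{0\}$ gives $d(\alpha_0\wedge\psi_0)=0$.
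\end{proof}

\section{The Hitchin flow on two classes of Lie algebras}\label{sec:classes}
In this section, we find a family satisfying \eqref{eq:criterion} for each of our two classes.

\subsection{Almost Abelian Lie algebras}
\begin{lemma}\label{le:almostAbelian}
Let $\mfu\subseteq\mfg$ be an Abelian ideal of codimension one, let $X_t$ be a $g_t$-unit normal of $\mfu$ depending smoothly on $t$, and let $(\alpha_t,\omega_t,\psi_t)$ be the $\SU(3)$-structure of $(\varphi_t,X_t)$. Then $d\alpha_t=0$, $d\omega_t=0$ and $\omega_t'=0$. In particular, \eqref{eq:criterion} holds and the line $\bR X_t=\ker\omega_t$ does not depend on $t$.
\end{lemma}
\begin{proof}
We omit the index $t$. As $[\mfg,\mfg]\subseteq\mfu=\ker\alpha$, we have $d\alpha=0$. As $\mfu$ is Abelian, every exact form in $\Lambda^*\mfg^*$ restricts to zero on $\mfu$, i.e.\ is divisible by $\alpha$. Hence $d(\alpha\wedge\rho)=0$ and
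\[
0=d\star\varphi=\omega\wedge d\omega=\alpha\wedge\omega\wedge(X\hook d\omega),
\]
so $d\omega=0$ by (L1). Equation \eqref{eq:Hitchin} now reads
\begin{equation}\label{eq:aa}
\omega\wedge\omega'+(\alpha\wedge\rho)'=d\hat\rho.
\end{equation}
Restricting it to $\mfu$ and using (L1), we get $\omega'|_{\mfu}=0$. So $\omega'=\alpha\wedge\beta$ with $\beta:=X\hook\omega'$. From $\omega\wedge\psi=0$ we then obtain
\[
\omega\wedge(\alpha\wedge\rho)'=-\omega'\wedge\alpha\wedge\rho=0,\qquad \omega\wedge d\hat\rho=d(\omega\wedge\hat\rho)=0.
\]
Thus wedging \eqref{eq:aa} with $\omega$ leaves $\omega^2\wedge\alpha\wedge\beta=0$, and $\beta=0$ by (L1).
\end{proof}

\subsection{Lie algebras with one-dimensional commutator}
\begin{lemma}\label{le:commutator}
Let $[\mfg,\mfg]=\bR X$ for a $g_0$-unit vector $X$, and let $(\alpha,\omega,\psi)$ be the $\SU(3)$-structure of $(\varphi,X)$. Then $d\alpha=a_1e^{12}+a_2e^{34}+a_3e^{56}$ in some adapted basis. Moreover, there is a function $x:I\to\bR$ with $x(0)=0$ and $x'>0$ such that the $\SU(3)$-structures
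\begin{equation}\label{eq:explicit}
(\alpha_t,\omega_t,\psi_t):=\bigl(x'\alpha,\ \omega-x\,d\alpha,\ \psi/x'\bigr)
\end{equation}
induce $\varphi_t$ and satisfy \eqref{eq:criterion}. With $h_j:=1-a_jx$, their metrics are
\begin{equation}\label{eq:metric}
g_t=\sum_{j=1}^3h_j\bigl(e^{2j-1}\otimes e^{2j-1}+e^{2j}\otimes e^{2j}\bigr)+(x')^2\,\alpha\otimes\alpha.
\end{equation}
\end{lemma}
\begin{proof}
One-forms annihilating $X$ are closed, and hence so are $\omega$ and $\psi$. Thus $0=d\star\varphi=d\alpha\wedge\rho$. By (L2), $X\hook d\alpha=0$ and $d\alpha$ has type $(1,1)$, so $d\alpha$ can be diagonalized by an element of $\SU(3)$.

Let $x$ be the maximal solution of $x'=(h_1h_2h_3)^{-1/2}$, $x(0)=0$, in the region where all $h_j$ are positive. Multiplying $e^{2j-1},e^{2j}$ by $\sqrt{h_j}$ and $e^7$ by $x'$, we see that \eqref{eq:explicit} is an $\SU(3)$-structure with metric \eqref{eq:metric}. It clearly satisfies \eqref{eq:criterion}. As $\alpha_t\wedge\rho_t$ is constant and $d\hat\rho_t=0$, the induced $\G_2$-structures solve \eqref{eq:Hitchin}, both sides being $-\omega_t\wedge d\alpha_t$. So they equal $\varphi_t$ as long as $x$ exists. If the domain of $x$ had an endpoint in $I$, each $h_j=g_t(e_{2j},e_{2j})$ would have a finite positive limit there. As some $a_j$ is non-zero, $x$ would converge inside the above region and could be continued. Hence $x$ is defined on all of $I$.
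\end{proof}

\section{The holonomy of the left-invariant Hitchin flow}\label{sec:hol}
\subsection{Killing fields and holonomy}
Let $G$ act isometrically from the left on a Riemannian manifold $M$. For $v\in\mfg$, let $\tilde v$ be the associated Killing field, so that $[\tilde v,\tilde w]=-\widetilde{[v,w]}$, and let $A_v:=\nabla\tilde v$, a field of skew-symmetric endomorphisms. The Koszul formula for Killing fields is
\begin{equation}\label{eq:Koszul}
2g(A_v\tilde u,\tilde w)=g([\tilde u,\tilde v],\tilde w)+g([\tilde u,\tilde w],\tilde v)+g(\tilde u,[\tilde v,\tilde w]).
\end{equation}
We need two classical facts about the value of $A_v$ at a point $p$ and the holonomy algebra $\hol_p$, see \cite{Ko} or \cite[Chapter VI]{KN}. Neither requires completeness.
\begin{itemize}
\item[(K1)] $A_v$ normalizes $\hol_p$.
\item[(K2)] $[A_v,A_w]-A_{[v,w]}=R(\tilde v,\tilde w)\in\hol_p$.
\end{itemize}
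Indeed, the differential of the flow of $\tilde v$, followed by parallel transport back along the orbit of $p$, is a curve in the normalizer of the holonomy group with initial velocity $A_v$. This gives (K1). Differentiating $[\tilde v,\tilde w]=A_w\tilde v-A_v\tilde w$ and using the Killing identity $\nabla_YA_v=R(Y,\tilde v)$ and the first Bianchi identity gives (K2).

\begin{lemma}\label{le:solvable}
Let $\mfg$ be solvable and let $\mathfrak a\subseteq\mathfrak{so}(T_pM)$ be the Lie algebra generated by all $A_v$, $v\in\mfg$. Then every subalgebra $\mathfrak s\subseteq\mathfrak a$ with $[\mathfrak s,\mathfrak s]=\mathfrak s$ is contained in $\hol_p$.
\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the normalizer of $\hol_p$ in $\mathfrak{so}(T_pM)$. By (K1) and (K2), $v\mapsto A_v+\hol_p$ is a homomorphism $\mfg\to\mathfrak n/\hol_p$. Its image is solvable and contains the image of $\mathfrak s$, which therefore vanishes.
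\end{proof}

The subalgebras $\mathfrak s$ will arise as follows. Let $\mfu$ be a Hermitian vector space. For $u\in\mfu$, let
\[
B(u):=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix}
\]
be the unique skew-Hermitian endomorphism of $\mfu\oplus\bC$ which maps $1\in\bC$ to $u$ and maps $\mfu$ into $\bC$. The map $B$ is real-linear.

\begin{lemma}\label{le:generate}
For every complex subspace $S\subseteq\mfu$, the set $B(S)$ generates the Lie algebra $\su(S\oplus\bC)$.
\end{lemma}
\begin{proof}
Complete a unitary basis of $S$ by the vector $1\in\bC$ to a basis of $S\oplus\bC\cong\bC^m$. Then $B(S)\subseteq\su(m)$, and its complex span contains the elementary matrices $E_{jm}$ and $E_{mj}$ for all $j<m$. These generate $\mathfrak{sl}(m,\bC)=\su(m)\otimes\bC$.
\end{proof}

\subsection{Determination of the holonomy}
We can now prove the main result. We write $\mfh_{2k+1}$ for the Heisenberg algebra of dimension $2k+1$.

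\begin{thm}\label{th:main}
Let $\varphi$ be a cocalibrated $\G_2$-structure on a seven-dimensional Lie algebra $\mfg$ which is almost Abelian or satisfies $\dim[\mfg,\mfg]=1$. Let $(G\times I,g)$ be obtained from $\varphi$ by the Hitchin flow. Then $\varphi$ is induced by a hypo $\SU(3)$-structure on $\mfg$, and $\Hol(g)$ is a standard subgroup $\SU(m)\subseteq\SU(4)$ with $1\leq m\leq4$. In particular, $\Hol(g)\neq\Symp(2)$.

If $\mfg=\mfh_{2k+1}\oplus\bR^{6-2k}$ with $k\in\{1,2,3\}$, then $m=k+1$. So $\Hol(g)=\SU(4)$ for every cocalibrated $\G_2$-structure on $\mfh_7$.
\end{thm}
\begin{proof}
By Lemmas \ref{le:CY}, \ref{le:almostAbelian} and \ref{le:commutator}, $\varphi$ is induced by a hypo $\SU(3)$-structure, $\Hol(g)\subseteq\SU(4)$, and $\Omega=g(\cdot,J\cdot)$ defines a $G$-invariant parallel complex structure $J$ on $M=G\times I$. Put $\mfu:=\ker\alpha_0$ and let $X$ be the $g_0$-dual of $\alpha_0$. In both cases, $\mfg$ is solvable, $[\mfu,\mfu]\subseteq\bR X$, and the splitting $\mfg=\mfu\oplus\bR X$ is $g_t$-orthogonal with $\mfu=\ker\alpha_t$ for all $t$. So along the geodesic $\gamma(t):=(e,t)$ we have $\tilde v=v$ for $v\in\mfg$, and an orthogonal splitting into complex subspaces
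\[
T_{\gamma(t)}M=\mfu\oplus\bC\partial_t.
\]
This splitting is parallel along $\gamma$, because $\partial_t$ is. Let $J_t$ be the complex structure on $\mfu$ at $\gamma(t)$. Define $g_t$-symmetric endomorphisms $L_t$ of $\mfu$ and subspaces $S_t,W\subseteq\mfu$ by
\[
g_t'|_{\mfu}=2g_t(L_t\cdot,\cdot),\qquad S_t:=L_t(\mfu),\qquad W:=\bigcap_{t\in I}\ker L_t.
\]
In the almost Abelian case, differentiating the constant form $\omega_t=g_t(\cdot,J_t\cdot)$ on $\mfu$ gives $2L_t=J_t'J_t$, which anticommutes with $J_t$. In the other case, \eqref{eq:metric} shows that $L_t$ acts on the complex line $\spa{e_{2j-1},e_{2j}}$ as the scalar $-a_jx'/(2h_j)$, so $W$ is the kernel of $d\alpha$ on $\mfu$. In both cases, it follows that
\begin{equation}\label{eq:common}
J_tS_t=S_t,\qquad [\mfu,W]=0.
\end{equation}
Moreover, $\dim W=6-2k$ if $\mfg=\mfh_{2k+1}\oplus\bR^{6-2k}$, as $d\alpha$ then has rank $2k$. So it suffices to show that $W$ is a complex subspace of $T_{\gamma(0)}M$ and that $\Hol(g)=\SU(W^\perp)$.

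\emph{Step 1: $A_v=B(L_tv)$ at $\gamma(t)$ for all $v\in\mfu$.}
The endomorphism $A_v$ is skew-Hermitian, as $\tilde v$ preserves $g$ and $J$. By \eqref{eq:Koszul} and $[\mfu,\mfu]\perp\mfu$, it maps $\mfu$ into $\bC\partial_t$. Finally, $[\partial_t,\tilde v]=0$ gives $A_v\partial_t=\nabla_v\partial_t$. This equals $L_tv$, since the shape operator $\nabla\partial_t$ of $G\times\{t\}$ is given by $\frac12g_t'$, and $g_t'(\mfu,X)=0$.

\emph{Step 2: $W$ is complex and $\su(W^\perp)\subseteq\hol_{\gamma(0)}$.}
By Step 1 and Lemma \ref{le:generate}, the $A_v$ with $v\in\mfu$ generate $\su(S_t\oplus\bC\partial_t)$ at $\gamma(t)$. This algebra is simple or zero, so Lemma \ref{le:solvable} yields $B(S_t)\subseteq\hol_{\gamma(t)}$. Let $P_t:\mfu\to\mfu$ be parallel transport along $\gamma$ from $\gamma(t)$ to $\gamma(0)$, and consider the $J_0$-invariant subspace $S:=\sum_{t\in I}P_tS_t$. Parallel transport identifies the holonomy algebras, so $B(S)\subseteq\hol_{\gamma(0)}$. By Lemma \ref{le:generate},
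\[
\su(S\oplus\bC\partial_t)\subseteq\hol_{\gamma(0)}.
\]
It remains to see that $W$ is the $g_0$-orthogonal complement of $S$ in $\mfu$. As $L_t$ is symmetric, $w\in\mfu$ is orthogonal to $S$ if and only if its parallel extension $w(t):=P_t^{-1}w$ satisfies $L_tw(t)=0$ for all $t$. By Step 1, the equation of parallel transport is $w'(t)+L_tw(t)=0$. So the condition holds exactly when $w\in W$, and then $w(t)$ is constant. Since $J$ is parallel, this also shows that $J_t=J_0$ on $W$ for all $t$.

\emph{Step 3: $\tilde w$ is parallel for all $w\in W$.}
The vector field
\[
Y_w:=J\tilde w-\widetilde{J_0w}
\]
is holomorphic, as $G$ acts holomorphically. It vanishes along $\gamma$ by the last sentence of Step 2, and it is invariant under $\exp(\mfu)$ by \eqref{eq:common}. So it vanishes on $\exp(\mfu)\times I$, which contains a real hypersurface of $M$. By the identity theorem, $Y_w=0$. Differentiating gives $JA_w=A_{J_0w}$ on $M$. The right-hand side is skew-symmetric. The left-hand side is symmetric, being a product of two commuting skew-symmetric endomorphisms. Hence $A_w=0$.

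By Step 3, the group $\Hol(g)\subseteq\SU(4)$ fixes $W$ pointwise, so it lies in $\SU(W^\perp)$. By Step 2 and the connectedness of $\SU(W^\perp)$, the two groups are equal.
\end{proof}

\subsection{Full holonomy on almost Abelian Lie algebras}\label{subsec:m}
The proof of Theorem \ref{th:main} is complete. We add that, also in the almost Abelian case, one can find $W$ without solving the flow.

\begin{proposition}\label{pro:m}
Let $\varphi$ be a cocalibrated $\G_2$-structure on $\mfg$, and let $\mfu$ be an Abelian ideal of codimension one with $g_0$-unit normal $X$. Let $f:=\ad(X)|_{\mfu}$, with $g_0$-transpose $f^T$. Then $\Hol(g)=\SU\bigl(4-\frac12\dim W_0\bigr)$, where $W_0$ is the largest $f$-invariant subspace of $\ker(f+f^T)$.
\end{proposition}
\begin{proof}
We show $W=W_0$ in the notation of the previous proof. At $\gamma(0)$ we have $X=J\partial_t$, so Step 1 and \eqref{eq:Koszul} give $2J_0L_0v=2A_vX=-(f+f^T)v$ for $v\in\mfu$. Thus $W\subseteq\ker(f+f^T)$. By Steps 1 and 3, $W$ consists exactly of those $w\in\mfu$ for which $\tilde w$ is parallel, so it is $\Ad(G)$-invariant. Hence $W\subseteq W_0$.

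Conversely, $d\omega_0=0$ says that $f^T=J_0fJ_0$, i.e.\ $f+f^T=J_0[f,J_0]$. For $w\in W_0$ we therefore get $f^nJ_0w=J_0f^nw$ for all $n\geq0$, and so $\Ad(h^{-1})J_0w=J_0\Ad(h^{-1})w$ for all $h\in G$. This means that $Y_w$ vanishes on the real hypersurface $G\times\{0\}$. As in Step 3, $\tilde w$ is parallel, and so $w\in W$.
\end{proof}

\begin{example}
The holonomy is $\SU(4)$ whenever $f+f^T$ is invertible. This covers all the metrics of \cite[Theorem 5.6]{Fr2}, but rank two can already be enough. To see this, take an adapted basis with $X=e_7$ and put $f:=\mathrm{diag}(1,-1,0,0,0,0)+s$, where $s$ is a skew-Hermitian endomorphism of $\mfu=\bC^3$ with cyclic vector $e_1$. Then $f$ preserves $\omega$, so $d\omega=0$ and the induced $\G_2$-structure on $\mfu\rtimes_f\bR X$ is cocalibrated. On $\ker(f+f^T)=(\bC e_1)^\perp$ we have $f=s$. So $W_0$ is $s$-invariant and hence orthogonal to $\bC s^ne_1$ for all $n\geq 0$. Thus $W_0=0$ and $\Hol(g)=\SU(4)$.
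\end{example}

\end{document}
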